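\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{Sound across a Bose-Fermi Feshbach resonance:\\ an exact damping law and a solvable case of re-emergence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Fermi sea slows and damps the sound of a Bose-Einstein condensate. In a Cs-Li mixture, sound was found to disappear at moderate interspecies attraction and to return, weakly damped, at a Feshbach resonance. We derive two results that hold at resonant interaction strength. First, in a zero-temperature Bose-Fermi liquid with a small fermion fraction, the damping of long-wavelength sound is fixed by the dependence of the Fermi surface area on the boson density. Effective masses and Landau parameters cancel, and stability bounds the damping at any coupling. Second, we obtain the sound speed and damping in closed form across a narrow resonance, in a limit where the solution is asymptotically exact. We prove that the fermion-mediated interaction changes sign exactly once as a function of the fermion chemical potential and is repulsive whenever two Fermi surfaces are present. Under an explicit density condition, sound re-emerges at negative scattering length and survives across the resonance, even without direct repulsion between the bosons.
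\end{abstract}

\maketitle

Phonons coupled to a Fermi surface appear in metals, in helium mixtures and in cold atomic gases. The fermions screen the restoring force of a sound wave and absorb its energy. Both effects are understood at weak coupling \cite{Yip,VG}, where the screening is a mediated attraction between bosons \cite{DeSalvo} that eventually drives the sound speed to zero.

Feshbach resonances give access to much stronger coupling. Patel, Cai, Ando and Chin \cite{Patel} found that sound in a $^{133}$Cs condensate immersed in $^6$Li stops propagating at the scattering length $a_\text{BF}=-790\,a_0$, where $a_0$ is the Bohr radius. It returns with low damping for $|a_\text{BF}|>3000\,a_0$. The leading theory of this observation is the ladder approximation of Shen \textit{et al.} \cite{Shen}. There the mediated attraction saturates near resonance, so that a sufficiently large boson-boson scattering length $a_\text{BB}$ restores stability, and the resonant data are reproduced by fitting the fermion density. Resonant stability has also been studied with variational and $T$-matrix methods \cite{Yu,Manabe,Gualerzi,Foster}. None of these approximations has a small parameter at resonance. For narrow resonances, Refs.~\cite{Powell,Marchetti} obtained mean-field phase diagrams, including spinodal lines and phases with one or two Fermi surfaces.

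In this work, we use the fermion fraction $x=n_\text{F}/n_\text{B}$ as the small parameter. We first derive a damping law for any interaction strength and resonance width. We then solve the sound problem across a narrow resonance. There the mediated interaction reverses its sign, which produces the observed sequence of softening, instability and re-emergence without a fitted parameter. To our knowledge, both the damping law and the sign theorem are new. We set $\hbar=1$ and consider a uniform mixture at zero temperature. Derivations are given in Secs.~A--G of the Supplementary Material.

Let the fermions have chemical potential $\mu$, and write the damping rate of a phonon with momentum $k$ as $\Gamma=\gamma k$. The weak-coupling results \cite{Yip,VG,Patel} are
\begin{equation}
c^2=c_0^2-\frac{n_\text{B}g_\text{BF}^2m_\text{F}k_\text{F}}{2\pi^2m_\text{B}},\qquad
\gamma=\frac{n_\text{B}g_\text{BF}^2m_\text{F}^2}{8\pi m_\text{B}} .
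\label{weak}
\end{equation}
Here $c_0^2=g_\text{BB}n_\text{B}/m_\text{B}$, $g_\text{BB}=4\pi a_\text{BB}/m_\text{B}$, $g_\text{BF}=2\pi a_\text{BF}/m_r$, $m_r$ is the reduced mass, and $k_\text{F}^2=2m_\text{F}(\mu-g_\text{BF}n_\text{B})$. Both expressions diverge at resonance.

At strong coupling, we assume that the mixture is a Bose superfluid coexisting with a normal Fermi liquid \cite{Khalatnikov,Thuneberg}. We allow several Fermi surfaces, with momenta $k_j$ and velocities $v_j$, and general Landau interactions. For small $x$ and $c\ll v_j$, the complex phase velocity $s=\omega/k$ at long wavelength obeys (Secs.~A and B)
\begin{equation}
s^2+2i\gamma s-c^2=0,
\label{disp}
\end{equation}
where $m_\text{B}c^2=n_\text{B}(\partial\mu_\text{B}/\partial n_\text{B})_\mu$ is the usual compressibility formula \cite{Patel,Shen}, and
\begin{equation}
\boxed{\;\gamma=\frac{n_\text{B}}{32\pi m_\text{B}}\sum_j\left(\frac{\partial k_j^2}{\partial n_\text{B}}\right)_{\!\mu}^{2}\;}
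\label{law}
\end{equation}
The only correction to Eq.~(\ref{disp}) is a relative change of order $x$ in its first term.

Equation~(\ref{law}) contains no effective mass, quasi-particle residue or Landau parameter. It determines a dissipative coefficient from equilibrium data alone, and it reduces to Eq.~(\ref{weak}) at weak coupling. It is the Bose-Fermi counterpart of Pippard's formula for ultrasonic attenuation in metals \cite{Pippard}, in which mass renormalization also cancels \cite{Prange}, and of the Korringa-Shiba relation for impurities \cite{Shiba}.

For a single Fermi surface, Eq.~(\ref{law}) ties the damping to the softening:
\begin{equation}
c^2=c_n^2-\frac{4}{\pi}v_T\gamma .
\label{tie}
\end{equation}
Here $m_\text{B}c_n^2=n_\text{B}(\partial\mu_\text{B}/\partial n_\text{B})_{n_\text{F}}$ and $v_T=(\partial\mu/\partial k_\text{F})_{n_\text{B}}>0$. Every stable mixture therefore satisfies
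\begin{equation}
\gamma\le\frac{\pi c_n^2}{4v_T},
\label{gbound}
\end{equation}
however large $|a_\text{BF}|$ is. As an illustration, take the bare values $c_n\approx1.3$~mm/s and $v_T\approx29$~mm/s that follow from Ref.~\cite{Patel}. The bound is then $\Gamma\lesssim0.07$~ms$^{-1}$ at a wavelength of $4~\mu$m. Unless $c_n^2/v_T$ is strongly enhanced, weak Landau damping at resonance is a consequence of stability itself.

To find out when the resonant mixture is stable, we turn to the two-channel Hamiltonian \cite{Powell,Marchetti}
\begin{align}
H={}&H_\text{B}+\sum_k\left[\frac{k^2}{2m_\text{F}}f_k^\dagger f_k+\Big(\frac{k^2}{2M}+\delta\Big)d_k^\dagger d_k\right]\nonumber\\
&+\frac{g}{\sqrt V}\sum_{k,q}\big(d_{k+q}^\dagger b_qf_k+\text{h.c.}\big).
\label{H}
\end{align}
The operators $b$, $f$ and $d$ annihilate bosons, fermions and molecules, $H_\text{B}$ describes the bosons with their contact repulsion, and $M=m_\text{B}+m_\text{F}$. We neglect background Bose-Fermi scattering. In terms of the resonance length $R^*$ \cite{Petrov}, the coupling and the renormalized detuning are
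\begin{equation}
g^2=\frac{\pi}{m_r^2R^*},\qquad \delta=-\frac{1}{2m_rR^*a_\text{BF}} .
\end{equation}
The attractive side is $\delta>0$ and the resonance is at $\delta=0$. We write $r=m_\text{F}/M$, which can take any value in $(0,1)$.

The condensate hybridizes atoms and molecules with amplitude $\Phi=g\sqrt{n_\text{B}}$. We take $x\to0$ at fixed $\mu$, $\delta$, $\Phi$ and $g_\text{BB}n_\text{B}^2$. The resonance is then narrow, $k_\text{F}R^*\sim1/x$, and $k_\text{F}a_\text{BB}\sim x^2$. Fluctuation corrections vanish, while the fermions still change the sound speed by a factor of order one (Sec.~C).

The fermions fill two bands $j=1,2$, lower and upper, with minima $\mu_{1,2}=(\delta\mp\sqrt{\delta^2+4\Phi^2})/2$. Their atomic fractions are
\begin{equation}
Z_{1,2}(k)=\frac12\left(1\pm\frac{\Delta_k}{D_k}\right),
\end{equation}
with $\Delta_k=\delta-(1-r)k^2/2m_\text{F}$ and $D_k=\sqrt{\Delta_k^2+4\Phi^2}$. The Fermi momenta $k_1>k_2$ solve
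\begin{equation}
(k^2-2m_\text{F}\mu)\,[k^2-2M(\mu-\delta)]=4m_\text{F}M\Phi^2 .
\label{roots}
\end{equation}
Let $J$ be the number of occupied bands, and define the mediated coupling $G$ by $m_\text{B}c^2=n_\text{B}(g_\text{BB}+G)$. We find (Sec.~D)
\begin{align}
G&=\frac{16\gamma_*}{\pi n_\text{B}}\sum_{j=1}^{J}\left[\int_0^{k_j}\!Z_j\,dk-\frac{k_jZ_j}{Z_j+r(1-Z_j)}\bigg|_{k_j}\right],
\label{Gclosed}\\
\gamma&=J\gamma_*\,\frac{4r\Phi^2}{[\delta-(1-r)\mu]^2+4r\Phi^2},
\label{lorentz}
\end{align}
where $\gamma_*=1/[32(1-r)^3m_\text{F}R^*]$. These formulas cover the whole resonance. They reduce to Eq.~(\ref{weak}) for $\delta\to\infty$ at fixed $g_\text{BF}=-g^2/\delta$.

The sign of $G$ can be determined completely (Sec.~E). For any mass ratio, detuning and $\Phi>0$:

(i) When two Fermi surfaces are present, the mediated interaction is repulsive,
\begin{equation}
\boxed{\;G=\frac{2m_\text{F}^2M^2g^4}{\pi^2}\int_\mu^\infty\!\frac{d\mu'}{k_1k_2(k_1+k_2)^3}>0\;}
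\label{positive}
\end{equation}
where $k_1$ and $k_2$ are evaluated at $\mu'$.

(ii) As $\mu$ increases from $\mu_1$, $G$ falls from zero to a single negative minimum. It then rises, crosses zero exactly once at some $\mu_0<\mu_2$, peaks at $\mu_2$, and decays to zero from above.

(iii) For any $g_\text{BB}\ge0$, the values of $\mu$ with unstable sound form a single interval below $\mu_0$, or there are none.

The repulsion comes from saturation. The level shift of an occupied state grows less than linearly with the boson density, which makes the energy convex in $n_\text{B}$. This competes with the attraction caused by the motion of the Fermi surfaces. Equation~(\ref{positive}) shows that saturation always wins once the second band is occupied.

Now consider a field sweep with the fermions held at $\mu>0$ by a surrounding cloud. For large $\delta$, $G$ is negative and small. The second band is occupied for $\delta<\delta_L$, where
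\begin{equation}
\delta_L=\mu-\Phi^2/\mu .
\label{dL}
\end{equation}
Suppose that $\Phi\le\mu$ and $0<g_\text{BB}<\max_\delta(-G)$. With growing attraction, sound first softens and becomes unstable. It re-emerges at a detuning $\delta>\delta_L\ge0$, that is, at a finite negative scattering length. For every $\delta\le\delta_L$, including the resonance, it is stable and faster than in the bare condensate. In the limit $\Phi\ll\mu$, the sweep crosses exactly one unstable window (Sec.~F). The Lorentzian in Eq.~(\ref{lorentz}) is centered on the attractive side, and for $\Phi\ll\mu$ the damping at resonance is far below its peak.

On resonance, statement (ii) gives a necessary and sufficient condition. The mixture is stable for every $g_\text{BB}>0$ if and only if
\begin{equation}
\mu\ge\varphi_0(r)\,\Phi ,
\label{phi0}
\end{equation}
where $0<\varphi_0<1$ depends only on the masses. For the Li-Cs mass ratio, $\varphi_0\approx0.35$. When $\mu>\varphi_0\Phi$, the fermions alone give an ideal Bose gas a real sound speed.

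The instability can also be avoided altogether. At fixed fermion density, with $k_\text{F}=(6\pi^2n_\text{F})^{1/3}$, sound is stable at every magnetic field if
\begin{equation}
n_\text{B}a_\text{BB}R^*>\frac{k_\text{F}}{8\pi^2r(1-r)(1+\sqrt r)^2} .
\label{allfields}
\end{equation}
The constant is optimal (Sec.~G).

These results have a definite range of validity. Equations~(\ref{disp})--(\ref{gbound}) assume an equilibrium Fermi liquid at zero temperature and small $k$. They omit thermal, nonlinear and inelastic damping. Stability here means linear stability, and a stable state may still be metastable against phase separation \cite{Marchetti}. The narrow-resonance solution is not a quantitative theory of the Cs-Li data. That experiment has $k_\text{F}R^*$ of order $0.1$ and $\Phi/\mu$ of order $10$, with strong losses and a nearby Efimov resonance \cite{Patel,Johansen}, so we do not predict its value $-3000\,a_0$. What the solution establishes is that re-emergence can occur in equilibrium, without atom loss or three-body physics. The damping law does not depend on the resonance width. Measuring the fermion density as a function of the boson density would test it without free parameters, and would help decide whether the resonant Cs-Li mixture is a Fermi liquid.

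\begin{thebibliography}{99}
\bibitem{Yip} S. K. Yip, Phys. Rev. A \textbf{64}, 023609 (2001).
\bibitem{VG} L. Viverit and S. Giorgini, Phys. Rev. A \textbf{66}, 063604 (2002).
\bibitem{DeSalvo} B. J. DeSalvo, K. Patel, G. Cai, and C. Chin, Nature \textbf{568}, 61 (2019).
\bibitem{Patel} K. Patel, G. Cai, H. Ando, and C. Chin, Phys. Rev. Lett. \textbf{131}, 083003 (2023); arXiv:2205.14518.
\bibitem{Shen} X. Shen, N. Davidson, G. M. Bruun, M. Sun, and Z. Wu, Phys. Rev. Lett. \textbf{132}, 033401 (2024).
\bibitem{Yu} Z.-Q. Yu, S. Zhang, and H. Zhai, Phys. Rev. A \textbf{83}, 041603 (2011).
\bibitem{Manabe} K. Manabe and Y. Ohashi, Phys. Rev. A \textbf{103}, 063317 (2021).
\bibitem{Gualerzi} C. Gualerzi, L. Pisani, and P. Pieri, SciPost Phys. \textbf{19}, 039 (2025).
\bibitem{Foster} S. Foster, O. Bleu, J. Levinsen, and M. M. Parish, arXiv:2601.12777.
\bibitem{Powell} S. Powell, S. Sachdev, and H. P. B\"uchler, Phys. Rev. B \textbf{72}, 024534 (2005).
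\bibitem{Marchetti} F. M. Marchetti, C. J. M. Mathy, D. A. Huse, and M. M. Parish, Phys. Rev. B \textbf{78}, 134517 (2008).
\bibitem{Khalatnikov} I. M. Khalatnikov, Sov. Phys. JETP \textbf{28}, 1014 (1969).
\bibitem{Thuneberg} E. V. Thuneberg and T. H. Virtanen, arXiv:1010.4016.
\bibitem{Pippard} A. B. Pippard, Proc. R. Soc. London A \textbf{257}, 165 (1960).
\bibitem{Prange} R. E. Prange and L. P. Kadanoff, Phys. Rev. \textbf{134}, A566 (1964).
\bibitem{Shiba} H. Shiba, Prog. Theor. Phys. \textbf{54}, 967 (1975).
\bibitem{Petrov} D. S. Petrov, Phys. Rev. Lett. \textbf{93}, 143201 (2004).
\bibitem{Johansen} J. Johansen, B. J. DeSalvo, K. Patel, and C. Chin, Nat. Phys. \textbf{13}, 731 (2017).
\bibitem{Gurarie} V. Gurarie and L. Radzihovsky, Ann. Phys. \textbf{322}, 2 (2007).
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

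\begin{center}
{\large\textbf{Supplementary Material}}
\end{center}

Sections A and B work within the Landau-Khalatnikov theory of a Bose-Fermi liquid. Section C justifies the saddle point of the two-channel model by diagrammatic power counting, which is not a mathematical construction of the limit. Sections D--G are exact consequences of that saddle point.

\subsection*{A. Collisionless response of a Bose-Fermi liquid}

Consider a longitudinal perturbation proportional to $e^{ik(z-st)}$, with $\text{Im}\,s>0$. The low-energy variables are the change $\rho$ of the total boson density, the gradient $w=\partial_z\theta$ of the condensate phase, and the Fermi surface displacements $X_j(\hat p)=v_j\,\delta k_j(\hat p)$. With $u=\hat p\cdot\hat z$, define the bilinear form
\[
\langle X,Y\rangle=\sum_jN_j\int\frac{d\hat p}{4\pi}X_jY_j,\qquad N_j=\frac{k_j^2}{2\pi^2v_j}.
\]
The most general quadratic energy density allowed by isotropy is
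\begin{equation}
e_2=\tfrac12\kappa\rho^2+\tfrac12Kw^2+\tfrac12\langle X,(1+F)X\rangle+\rho\langle A,X\rangle+w\langle B,X\rangle .
\end{equation}
Here $A_j$ is independent of angle and $B_j\propto u$. The Landau interaction $F$ is symmetric and rotationally invariant. We assume that its kernel is smooth and that $1+F$ is positive definite. The quasi-particle energy shift is $\varepsilon=FX+A\rho+Bw$.

In a potential $U$ acting on the boson density, the kinetic, continuity and Josephson equations \cite{Khalatnikov,Thuneberg} read
\begin{equation}
(s-v_ju)X_j=v_ju\,\varepsilon_j,\qquad
s\rho=Kw+\langle B,X\rangle,\qquad
sw=\kappa\rho+\langle A,X\rangle+U .
\label{eom}
\end{equation}
Introduce
\[
\Lambda_j=\frac{s}{s-v_ju},\qquad S=(1+F)^{-1},\qquad a=SA,\qquad b=SB,\qquad T=\Lambda(1-FS\Lambda)^{-1}.
\]
The operator $T$ is symmetric. The kinetic equation is $X+\varepsilon=\Lambda\varepsilon$. Combining it with the definition of $\varepsilon$ gives
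\[
X=-a\rho-bw+S\Lambda\varepsilon,\qquad \Lambda\varepsilon=T(a\rho+bw).
\]
We insert this into the other two equations, use $\langle A,b\rangle=\langle B,a\rangle=0$ by parity, and eliminate $w$. The response function $\chi=\rho/U$ is
\begin{equation}
-\frac1\chi=\tilde\kappa+\langle a,Ta\rangle-\frac{(s-\langle a,Tb\rangle)^2}{\tilde K+\langle b,Tb\rangle},
\label{chi}
\end{equation}
with $\tilde\kappa=\kappa-\langle A,a\rangle$ and the superfluid stiffness $\tilde K=K-\langle B,b\rangle>0$.

At $s=0$ we have $w=0$ and $X=-\varepsilon=-a\rho$. Each Fermi surface then sits where the quasi-particle energy equals the unchanged $\mu$. This is equilibrium at fixed $\mu$, so
\begin{equation}
\tilde\kappa=\left(\frac{\partial\mu_\text{B}}{\partial n_\text{B}}\right)_{\!\mu},\qquad
a_j=-v_j\left(\frac{\partial k_j}{\partial n_\text{B}}\right)_{\!\mu}.
\end{equation}

For small $s$, the integral of $\Lambda_j$ against any smooth function of $u$ is $O(s)$. In particular,
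\[
\frac12\int_{-1}^1\Lambda_j\,du=-\frac{i\pi s}{2v_j}+O(s^2).
\]
The kernel of $FS=F-FSF$ is smooth, so each further factor of $\Lambda$ in $T=\Lambda+\Lambda FS\Lambda+\dots$ costs a power of $s$. Hence
\begin{equation}
\langle a,Ta\rangle=-\frac{i\pi s}{2}\sum_j\frac{N_ja_j^2}{v_j}+O(s^2)
=-\frac{is}{16\pi}\sum_j\left(\frac{\partial k_j^2}{\partial n_\text{B}}\right)_{\!\mu}^2+O(s^2).
\label{aTa}
\end{equation}
The velocities $v_j$ have cancelled, and $F$ enters only through the equilibrium derivative. The last term of Eq.~(\ref{chi}) is $O(s^2)$. Therefore
\begin{equation}
-\frac1\chi=\frac{m_\text{B}}{n_\text{B}}\left(c^2-2i\gamma s\right)+O(s^2),
\label{slope}
\end{equation}
with $\gamma$ given by Eq.~(\ref{law}). This low-frequency relation holds for any density ratio.

\subsection*{B. Sound mode and thermodynamic identity}

The sound mode also depends on the $s^2$ term of Eq.~(\ref{slope}). We measure momenta and energies in Fermi units, so that $n_\text{B}=O(1/x)$. The masses, $k_j$, $v_j$, $F$ and $\partial\ln k_j/\partial\ln n_\text{B}$ are kept of order one, which permits strong coupling. Then $a=O(x)$.

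Galilean invariance fixes the dependence on $v_s=w/m_\text{B}$. The energy density is
\[
e_0+v_sP_0+\tfrac12(m_\text{B}n_\text{B}+m_\text{F}n_\text{F})v_s^2,
\]
where $e_0$ and the quasi-particle momentum density $P_0$ refer to the superfluid frame, in which momenta are shifted by $-m_\text{F}v_s$. It follows that $b=O(1)$ and $\tilde K=n_\text{B}/m_\text{B}+O(1)$.

For $|s|\ll v_j$, we thus have $\langle a,Tb\rangle=O(xs)$ and $\langle b,Tb\rangle=O(s)$, and the remainder in Eq.~(\ref{aTa}) is $O(x^2s^2)$. Equation~(\ref{chi}) becomes
\[
-\frac{n_\text{B}}{m_\text{B}\chi}=c^2-2i\gamma s-[1+O(x)]s^2 .
\]
This gives Eq.~(\ref{disp}), with roots $s=\pm\sqrt{c^2-\gamma^2}-i\gamma$. One root grows in time precisely when $c^2<0$.

For one Fermi surface, Luttinger's theorem in the condensed phase \cite{Powell} states that $n_\text{F}=k_\text{F}^3/6\pi^2$. Hence
\[
\left(\frac{\partial n_\text{F}}{\partial n_\text{B}}\right)_{\!\mu}=\frac{k_\text{F}}{4\pi^2}\left(\frac{\partial k_\text{F}^2}{\partial n_\text{B}}\right)_{\!\mu},\qquad
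\left(\frac{\partial\mu}{\partial n_\text{F}}\right)_{\!n_\text{B}}=\frac{2\pi^2v_T}{k_\text{F}^2}.
\]
The chain rule and the Maxwell relation $\partial\mu_\text{B}/\partial n_\text{F}=\partial\mu/\partial n_\text{B}$ give
\[
\left(\frac{\partial\mu_\text{B}}{\partial n_\text{B}}\right)_{\!n_\text{F}}-\left(\frac{\partial\mu_\text{B}}{\partial n_\text{B}}\right)_{\!\mu}
=\left(\frac{\partial\mu}{\partial n_\text{F}}\right)_{\!n_\text{B}}\left(\frac{\partial n_\text{F}}{\partial n_\text{B}}\right)_{\!\mu}^2
=\frac{v_T}{8\pi^2}\left(\frac{\partial k_\text{F}^2}{\partial n_\text{B}}\right)_{\!\mu}^2 .
\]
Multiplying by $n_\text{B}/m_\text{B}$ and using Eq.~(\ref{law}) gives Eq.~(\ref{tie}).

\subsection*{C. Narrow-resonance limit}

Mean-field theory is known to be controlled for narrow resonances \cite{Gurarie,Marchetti}. We check this for the scaling used here. Write the boson field as $\sqrt n\,(1+\phi)$, where $n$ is the condensate density, and integrate out the fermions. In Fermi units the action is
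\[
\frac{n}{k_\text{F}^3}\int\phi^*\Big(\partial_\tau-\frac{m_\text{F}}{m_\text{B}}\nabla^2\Big)\phi+S_1[\phi].
\]
The functional $S_1$ contains the fermion determinant with hybridization $\Phi(1+\phi)$, and the terms $g_\text{BB}n^2|1+\phi|^4/2-\mu_\text{B}n|1+\phi|^2$. Since $\mu_\text{B}=O(x)$, all vertices of $S_1$ are of order one. The first term is of order $1/x$.

Each internal $\phi$ line therefore costs a factor $x$. The ultraviolet divergences are absorbed in $\delta$ and $g_\text{BB}$. The counting fails only for $k\lesssim\sqrt x$ and $\omega\lesssim x$, a region whose phase space is $O(x^{5/2})$. The saddle point thus gives the leading term as $x\to0$ at fixed distance from the spinodal. We take the fermions to be in their normal state, since the induced pairing interaction vanishes with $x$.

Two further simplifications hold with relative error $O(x)$. The molecular and depleted densities are at most $O(n_\text{F})$, so $n=n_\text{B}$. The shift $\mu_\text{B}$ of the molecular level can also be dropped. At fixed $\mu$, the energy density is then $g_\text{BB}n^2/2+\Omega$, where
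\begin{equation}
\Omega=\sum_{j=1,2}\int\frac{d^3k}{(2\pi)^3}\min\{E_j(k)-\mu,0\},\qquad
E_{1,2}=\frac{k^2}{2m_\text{F}}+\frac{\Delta_k\mp D_k}{2},
\label{Omega}
\end{equation}
and $G=\partial_n^2\Omega$. Stability is decided at $k\to0$, because the momentum dependence of the fermion loop is smaller by a factor $x$ than the quantum pressure $k^2/4m_\text{B}n$.

In this limit $c=O(\sqrt x)$ and $\gamma=O(x)$, so stable sound is underdamped and Sec.~B applies. The exception is a shrinking neighborhood of a band edge, where $v_j\lesssim c$ and the step in $J$ in Eq.~(\ref{lorentz}) is rounded.

\subsection*{D. Sound speed and damping}

Both bands increase with $k$, with velocity $(k/m_\text{F})[Z_j+r(1-Z_j)]$. The condition $E_j=\mu$ is Eq.~(\ref{roots}). With
\[
\alpha=2m_\text{F}\mu,\qquad\beta=2M(\mu-\delta),\qquad y=4m_\text{F}Mg^2n,
\]
its roots are
\begin{equation}
k_{1,2}^2=\frac{\alpha+\beta\pm R}{2},\qquad R=k_1^2-k_2^2=\sqrt{(\alpha-\beta)^2+4y}.
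\label{k12}
\end{equation}
A negative root corresponds to an empty band. We have $\partial_yk_{1,2}^2=\pm1/R$ and
\[
R^2=4M^2\big\{[\delta-(1-r)\mu]^2+4r\Phi^2\big\}.
\]
Substitution into Eq.~(\ref{law}), with $m_r=(1-r)m_\text{F}$, gives Eq.~(\ref{lorentz}).

For the sound speed, use $\partial_nE_{1,2}=\mp g^2/D_k$ and $\partial_nk_{1,2}=\pm g^2/(v_jD_{k_j})$. Differentiating Eq.~(\ref{Omega}) twice gives
\begin{equation}
G=\frac{g^4}{\pi^2}\int_{k_2}^{k_1}\frac{k^2\,dk}{D_k^3}-\frac{g^4m_\text{F}}{2\pi^2\Phi^2}\sum_{j=1}^J\frac{k_jZ_j(1-Z_j)}{Z_j+r(1-Z_j)}\bigg|_{k_j}.
\label{Gsplit}
\end{equation}
We used $Z_j(1-Z_j)=\Phi^2/D_k^2$, and the lower limit is zero if $J=1$. The first term is the repulsion from saturation. The second is the attraction from the Fermi surfaces.

Next, $dZ_{1,2}/dk=\mp2(1-r)\Phi^2k/(m_\text{F}D_k^3)$. An integration by parts turns the first term into
\[
\frac{g^4m_\text{F}}{2\pi^2(1-r)\Phi^2}\sum_{j=1}^J\left[\int_0^{k_j}Z_j\,dk-k_jZ_j(k_j)\right].
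\]
The prefactor equals $16\gamma_*/(\pi n)$. The identity
\[
Z+\frac{(1-r)Z(1-Z)}{Z+r(1-Z)}=\frac{Z}{Z+r(1-Z)}
\]
then yields Eq.~(\ref{Gclosed}).

As a check, let $\delta\to\infty$ at fixed $g_\text{BF}=-g^2/\delta$. Then $1-Z_1\to\Phi^2/\delta^2$ and $k_1^2\to2m_\text{F}(\mu-g_\text{BF}n)$. We recover $G=-g_\text{BF}^2m_\text{F}k_1/2\pi^2$, the mean-field result of Ref.~\cite{Patel}.

\subsection*{E. Sign of the mediated interaction}

Fix $\delta$ and $n>0$. Equation~(\ref{Gsplit}) shows that $G$ is continuous in $\mu$ and vanishes for $\mu\le\mu_1$. As $\mu\to\infty$, both $k_j$ are of order $\sqrt\mu$, and $D_k\ge(1-r)\mu\,[1+o(1)]$ on $[k_2,k_1]$. Hence $G=O(\mu^{-3/2})\to0$.

Although $G$ is an elliptic integral, its $\mu$ derivative is algebraic. Away from the band edges, $-\partial_\mu\Omega=n_\text{F}=\sum_{j\le J}k_j^3/6\pi^2$ implies
\begin{equation}
\partial_\mu G=-\partial_n^2n_\text{F}=-\frac{(4m_\text{F}Mg^2)^2}{6\pi^2}\sum_{j=1}^J\partial_y^2k_j^3 .
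\end{equation}
From Eq.~(\ref{k12}) and $\partial_yR=2/R$, we obtain
\[
\partial_y^2k_1^3=\frac{3}{4k_1R^2}-\frac{3k_1}{R^3}=-\frac{3(3k_1^2+k_2^2)}{4k_1R^3},\qquad
\partial_y^2k_2^3=\frac{3}{4k_2R^2}+\frac{3k_2}{R^3}=\frac{3(k_1^2+3k_2^2)}{4k_2R^3}.
\]
For $J=2$ the two terms combine into a perfect cube,
\[
k_1(k_1^2+3k_2^2)-k_2(3k_1^2+k_2^2)=(k_1-k_2)^3 .
\]
Since $R=(k_1-k_2)(k_1+k_2)$, we find
\begin{equation}
\partial_\mu G=\frac{2m_\text{F}^2M^2g^4}{\pi^2}\times
\begin{cases}
\dfrac{3k_1^2+k_2^2}{k_1R^3}, & \mu_1<\mu<\mu_2,\\[3mm]
-\dfrac{1}{k_1k_2(k_1+k_2)^3}, & \mu>\mu_2 .
\end{cases}
\label{dG}
\end{equation}
Integrating the second line from $\mu$ to infinity proves (i).

To prove (ii), note that $k_1^2$ and $k_2^2$ are the eigenvalues of the symmetric $2\times2$ matrix with diagonal entries $\alpha,\beta$ and off-diagonal entries $\sqrt y$. Both diagonal entries increase strictly with $\mu$, so $3k_1^2+k_2^2$ does too. It is negative at $\mu_1$, where $k_1=0$ and $k_2^2<0$. It is positive at $\mu_2$, where $k_2=0$. It therefore has a single zero $\mu_*$ between them.

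By Eq.~(\ref{dG}), $G$ decreases strictly from zero on $(\mu_1,\mu_*)$ and increases strictly on $(\mu_*,\mu_2)$. By (i) and continuity, $G(\mu_2)>0$, and $G$ decreases to zero beyond $\mu_2$. This proves (ii). The set where $G<-g_\text{BB}\le0$ is then empty or a single interval containing $\mu_*$, which proves (iii).

\subsection*{F. Re-emergence of sound in a field sweep}

Fix $\mu>0$. Since $\mu_1<0<\mu_2$ are the roots of $\mu(\mu-\delta)=\Phi^2$, the condition $\mu\ge\mu_2$ is equivalent to $\delta\le\delta_L$. For these detunings $G>0$. For $\delta\to\infty$, Eq.~(\ref{Gsplit}) gives $G\simeq-g^4m_\text{F}k_0/(2\pi^2\delta^2)$, where $k_0=\sqrt{2m_\text{F}\mu}$.

By continuity, $-G$ has a finite positive maximum in $\delta$. For positive $g_\text{BB}$ below this maximum, the unstable detunings form a nonempty bounded set whose closure lies in $\delta>\delta_L$. This is the sequence described in the main text.

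For $\Phi/\mu\to0$ we can show that this set is a single interval. In that limit $\delta_L=\mu$. For $\delta>\mu$, insert $Z_1\simeq1-\Phi^2/\Delta_k^2$ into Eq.~(\ref{Gclosed}) to obtain
\[
G=-\frac{g^4m_\text{F}k_0}{2\pi^2(1-r)^3\mu^2}\,t^2\,[I_2(t)-r],\qquad
t=\frac{(1-r)\mu}{\delta-(1-r)\mu},\qquad
I_p(t)=\int_0^1\frac{d\xi}{[1+t(1-\xi^2)]^p}.
\]
Direct differentiation gives
\[
\frac{d}{dt}\big\{t^2[I_2(t)-r]\big\}=2t\,[I_3(t)-r].
\]
The function $I_3$ decreases strictly from $I_3(0)=1>r$. Thus $G$ has at most one turning point, a minimum, and each unstable set is an interval. In the same limit, Eq.~(\ref{positive}) gives the resonant value
\[
G(\delta=0)=\frac{2m_\text{F}^3}{3(1+\sqrt r)^3\,m_r^4R^{*2}k_0^3}.
\]

For general $\Phi$, set $\delta=0$. By scaling, the sign of $G$ depends only on $\mu/\Phi$ and $r$. Statement (ii) gives a unique zero $\mu=\varphi_0\Phi$ with $\varphi_0<1$, since $\mu_2=\Phi$. At $\mu=0$, scaling gives $\Omega\propto-n^{5/4}$ and hence $G<0$, so $\varphi_0>0$. This proves Eq.~(\ref{phi0}).

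To locate $\varphi_0$, put $\tau^2=(1-r)k^2/(2m_\text{F}\Phi)$, so that $Z_1=(1-\tau^2/\sqrt{\tau^4+4})/2$. The zero of Eq.~(\ref{Gclosed}) is determined by
\[
\int_0^{\tau_1}Z_1\,d\tau=\frac{\tau_1Z_1}{Z_1+r(1-Z_1)}\bigg|_{\tau_1},\qquad
\varphi_0=\frac12\left[\frac{1+r}{1-r}\tau_1^2-\sqrt{\tau_1^4+4}\right].
\]
The integral equals $\mathrm B(\tfrac34,\tfrac34)/2\sqrt2-1/(3\tau_1^3)+O(\tau_1^{-7})$, where $\mathrm B$ is the beta function and the constant is $0.5991$. For Li-Cs, $r=0.0433$. The two sides are $0.588$ and $0.597$ at $\tau_1^2=9.8$, and $0.589$ and $0.584$ at $\tau_1^2=10$. Hence $0.34<\varphi_0<0.36$.

\subsection*{G. Stability at all fields}

For $J=2$ we have $G>0$. For $J=1$ we have $k_1=k_\text{F}$, and we drop the positive first term of Eq.~(\ref{Gsplit}). The Cauchy-Schwarz inequality gives
\[
\frac{Z+r(1-Z)}{Z(1-Z)}=\frac1{1-Z}+\frac rZ\ge(1+\sqrt r)^2 ,
\]
with equality at $Z=\sqrt r/(1+\sqrt r)$. At every detuning, therefore,
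\begin{equation}
n_\text{B}G\ge-\frac{g^2m_\text{F}k_\text{F}}{2\pi^2(1+\sqrt r)^2}.
\label{Gbound}
\end{equation}
Requiring $g_\text{BB}n_\text{B}$ to exceed the magnitude of the right side, with $m_\text{B}/m_\text{F}=(1-r)/r$, gives Eq.~(\ref{allfields}).

To see that the constant is optimal, let $k_\text{F}\to0$ at fixed $\Phi$ and choose $\delta$ so that $Z_1(k_\text{F})=\sqrt r/(1+\sqrt r)$. Only the lower band is then occupied. The dropped term is $O(k_\text{F}^3)$, so Eq.~(\ref{Gbound}) becomes an asymptotic equality.

\end{document}
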